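\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}

\title[Neumann eigenvalues below the first Dirichlet eigenvalue]{An elementary count of the Neumann eigenvalues below the first Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hatcher proved that, on a bounded convex domain in $\Rbb^n$, the number of Neumann eigenvalues up to the first Dirichlet eigenvalue is comparable to the isoperimetric ratio. We give a short, self-contained proof. After a rescaling, both quantities are compared with the volume, using Plancherel's theorem for the lower bound and Bessel's inequality for the upper bound. The proof also improves the constants from $n^{\pm O(n^2)}$ to $n^{\pm O(n)}$.
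\end{abstract}

\maketitle

\section{Introduction}

For a bounded Lipschitz domain $\Omega\subseteq\Rbb^n$, write $0=\mu_1<\mu_2\leq\cdots$ for the Neumann eigenvalues of the Laplacian, repeated according to multiplicity, and $\lambda_1$ for the lowest Dirichlet eigenvalue. This note concerns the number
$$N(\Omega):=\#\{j\mid \mu_j\leq\lambda_1\}.$$
P\'olya \cite{polya} showed that $N(\Omega)\geq2$ in the plane, and Levine and Weinberger \cite{lw} showed that $N(\Omega)\geq n+1$ for convex $\Omega$. Cox, MacLachlan and Steeves \cite{cms} conjectured that $N(\Omega)$ is comparable to the isoperimetric ratio of $\Omega$, and they verified this for rectangular boxes. Hatcher \cite{hatcher} found that the conjecture fails for general domains and holds for convex ones.

\begin{nota}
We write $|\cdot|$ for the volume of an open set and for the $(n-1)$-dimensional Hausdorff measure of a hypersurface. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $\omega_n$ is the volume of the unit ball of $\Rbb^n$. Sums of sets are Minkowski sums. A line is \textit{vertical} if it is parallel to the $x_n$-axis.
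\end{nota}

\subsection{Bounded convex domains}
We prove Hatcher's theorem in the following form.

\begin{thm}\label{main}
Let $n\geq2$. Every bounded convex domain $\Omega\subseteq\Rbb^n$ satisfies
$$\frac{\omega_n}{(6n^2)^n}\cdot\frac{|\partial\Omega|^n}{|\Omega|^{n-1}}\leq N(\Omega)\leq(21n^2)^n\cdot\frac{|\partial\Omega|^n}{|\Omega|^{n-1}}.$$
\end{thm}

The corresponding constants in \cite{hatcher} are $\omega_n184^{-n}n^{-\frac32n(n+1)}$ and $92^nn^{\frac32n^2+n}$. Since $\frac32n(n+1)$ and $\frac32n^2+n$ both exceed $2n$, Theorem \ref{main} contains that result, explicit constants included, in every dimension.

\begin{remk}
We have not optimized the constants, but the logarithm of the lower one has the correct order $-n\log n$. Indeed, the unit cube has isoperimetric ratio $(2n)^n$, while for it $N=\#\{k\in\Zbb_{\geq0}^n\mid\sum k_i^2\leq n\}\leq\binom{2n}{n}\leq4^n$. Hence the lower constant cannot exceed $(2/n)^n$.
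\end{remk}

\subsection{Outline of the proof}
The proof in \cite{hatcher}, which is the only one we know in the literature, places $\Omega$ between two boxes by John's ellipsoid theorem. It compares the three Neumann spectra by Funano's domain monotonicity theorem \cite{funano}, extended to non-smooth domains through a spectral convergence theorem, and then counts lattice points.

We instead dilate $\Omega$ so that it contains a unit cube and has vertical chords of length at most $n$. Then $\lambda_1$ and $|\partial\Omega|/|\Omega|$ are both comparable to $1$, and it remains to show that $N(\Omega)$ is comparable to $|\Omega|$. For the lower bound we test the Neumann eigenfunctions against plane waves. For the upper bound we test them against indicator functions of small convex sets.

Several ideas are borrowed. Lemma \ref{cube} is a simple case of the known relations between axial diameters and inscribed cubes; see Nevskii \cite{nevskii}. Lemma \ref{estimates} is a crude substitute for the inequalities of P\'olya and Makai, for which see \cite[Section 5]{brasco}. The plane wave argument is Kr\"oger's \cite{kroger}, and we reproduce it in full. Filonov \cite{filonov} has already combined Kr\"oger's bound with the Faber--Krahn inequality to bound $N(\Omega)$ from below in terms of $n$ alone.

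The closest precedent for our upper bound is due to Gittins and L\'ena \cite[Appendix A]{gl}, who cut a convex domain along a grid and apply Neumann bracketing and the Payne--Weinberger inequality \cite{pw}. Hatcher treats polygons in the same way, and related bounds follow from the work of Li and Yau (see \cite{fl}). We keep the grid but need none of these theorems. In their place we use a single averaging operator, which we estimate by two textbook devices: Bessel's inequality and integration along segments.

\section{Convex geometry}

Fix a bounded convex domain $\Omega\subseteq\Rbb^n$, and put $Q:=(-\frac12,\frac12)^n$.

\begin{lem}\label{cube}
After an isometry and a dilation, $\Omega$ contains $Q$ and meets each vertical line in an interval of length at most $n$.
\end{lem}
\begin{proof}
Let $S_i$ be a longest segment in $\overline\Omega$ parallel to the $x_i$-axis. Permute the coordinates and dilate so that $S_n$ is the shortest of $S_1,\dots,S_n$ and has length $n$. By convexity, $\overline\Omega$ contains $\frac1n(S_1+\dots+S_n)$. This set is a box with sides parallel to the axes and of length at least $1$, and its interior lies in $\Omega$. Translate its center to the origin.
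\end{proof}

Isometries and dilations change neither $N(\Omega)$ nor the isoperimetric ratio, so the following costs no generality.

\begin{ass}\label{position}
From now on, $\Omega$ has the two properties in Lemma \ref{cube}.
\end{ass}

\begin{lem}\label{estimates}
Under Assumption \ref{position},
$$\frac{\pi^2}{n^2}\leq\lambda_1\leq n\pi^2\qquad\text{and}\qquad\frac2n\leq\frac{|\partial\Omega|}{|\Omega|}\leq2n.$$
\end{lem}
\begin{proof}
The lower bounds come from the vertical chords. A function $u\in C_c^\infty(\Omega)$ satisfies Wirtinger's inequality $\int|\partial_nu|^2\,dx_n\geq(\pi/n)^2\int|u|^2\,dx_n$ on each vertical line. Integrating in the other variables gives $\lambda_1\geq\pi^2/n^2$. Next, let $D$ be the orthogonal projection of $\Omega$ onto $\{x_n=0\}$, so that $|\Omega|\leq n|D|$. The upper and lower endpoints of the chords form two disjoint graphs over $D$, whence $|\partial\Omega|\geq2|D|\geq\frac2n|\Omega|$.

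The upper bounds come from the cube. Since $Q\subseteq\Omega$, we have $\lambda_1\leq\lambda_1(Q)=n\pi^2$. If $\nu$ is the outward unit normal at $x\in\partial\Omega$, then $x\cdot\nu\geq y\cdot\nu$ for all $y\in\overline\Omega$ by convexity. Taking $y=\nu/2\in\overline Q$ gives $x\cdot\nu\geq\frac12$, and the divergence theorem yields $n|\Omega|=\int_{\partial\Omega}x\cdot\nu\geq\frac12|\partial\Omega|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $N=N(\Omega)$. By Lemma \ref{estimates}, the ratio $|\partial\Omega|^n/|\Omega|^{n-1}$ lies between $(2/n)^n|\Omega|$ and $(2n)^n|\Omega|$. It therefore suffices to prove that
\begin{equation}\label{goal}
\frac{\omega_n}{(3n)^n}\,|\Omega|\leq N\leq(42n)^n\,|\Omega|.
\end{equation}
Let $\{\phi_j\}$ be an orthonormal basis of $L^2(\Omega)$ consisting of real Neumann eigenfunctions, where $\phi_j$ has eigenvalue $\mu_j$. Each $\phi_j$ is smooth inside $\Omega$, and $\|\nabla\phi_j\|^2=\mu_j$.

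\begin{proof}[Proof of Theorem \ref{main}, Part 1: the lower bound]
For $\xi\in\Rbb^n$, the function $e^{i\xi\cdot x}$ belongs to $H^1(\Omega)$, the form domain of the Neumann Laplacian. Its coefficients $c_j(\xi):=\int_\Omega e^{i\xi\cdot x}\phi_j(x)\,dx$ thus satisfy
$$\sum_j|c_j(\xi)|^2=|\Omega|\qquad\text{and}\qquad\sum_j\mu_j|c_j(\xi)|^2=|\xi|^2|\Omega|.$$
Put $r=\pi/n$. For $j>N$ we have $\mu_j>\lambda_1\geq r^2$, so
$$\sum_{j\leq N}|c_j(\xi)|^2\geq\sum_j\Big(1-\frac{\mu_j}{r^2}\Big)|c_j(\xi)|^2=\Big(1-\frac{|\xi|^2}{r^2}\Big)|\Omega|.$$
By Plancherel's theorem, $\int_{\Rbb^n}|c_j|^2=(2\pi)^n$ for every $j$. Integrating over $|\xi|<r$ therefore gives
$$(2\pi)^nN\geq\frac{2}{n+2}\,\omega_nr^n|\Omega|.$$
Since $\frac{n+2}{2}\leq(\frac32)^n$, the first inequality in \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 2: the upper bound]
Call the nonempty sets $\Omega\cap(z+Q)$, $z\in\Zbb^n$, \textit{cells}. They are convex, have diameter at most $\sqrt n$, and partition $\Omega$ up to a null set. A cube $z+Q$ that meets $\Omega$ lies in $\Omega+2Q\subseteq\Omega+2\Omega=3\Omega$, so there are at most $3^n|\Omega|$ cells.

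Put $t=1/(7n)$. For $x$ in a cell $K$, let $Au(x)$ be the mean of $u$ over the subset $K_x:=(1-t)x+tK$ of $K$:
$$Au(x):=\frac1{|K_x|}\int_{K_x}u=\frac1{|K|}\int_Ku\big((1-t)x+ty\big)\,dy.$$
Bessel's inequality for the function $\mathbf 1_{K_x}/|K_x|$ says that
$$\sum_j|A\phi_j(x)|^2\leq\frac1{|K_x|}=\frac{(7n)^n}{|K|}.$$
Integrating over $x\in K$ and summing over the cells, we get
\begin{equation}\label{bessel}
\sum_j\|A\phi_j\|^2\leq(21n)^n|\Omega|.
\end{equation}

We now show that each of the first $N$ terms is at least $\frac14$. For $x\in K$,
$$A\phi_j(x)-\phi_j(x)=\frac1{|K|}\int_K\int_0^t(y-x)\cdot\nabla\phi_j\big((1-s)x+sy\big)\,ds\,dy.$$
Since $|y-x|^2\leq n$, the Cauchy--Schwarz inequality gives
\begin{align*}
\int_K|A\phi_j-\phi_j|^2&\leq\frac{nt}{|K|}\int_K\int_0^t\int_K\big|\nabla\phi_j\big((1-s)x+sy\big)\big|^2\,dx\,ds\,dy\\
&\leq\frac{nt^2}{(1-t)^n}\int_K|\nabla\phi_j|^2.
\end{align*}
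The second step holds because $x\mapsto(1-s)x+sy$ maps $K$ injectively into itself with Jacobian $(1-s)^n\geq(1-t)^n$. Sum over the cells and use $(1-t)^n\geq1-nt=\frac67$. For $j\leq N$ we have $\mu_j\leq\lambda_1\leq n\pi^2$, and so
$$\|A\phi_j-\phi_j\|^2\leq\frac{\mu_j}{42n}\leq\frac{\pi^2}{42}<\frac14.$$
Thus $\|A\phi_j\|\geq\frac12$ for $j\leq N$. By \eqref{bessel}, $N\leq4(21n)^n|\Omega|\leq(42n)^n|\Omega|$, which is the second inequality in \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{brasco} L. Brasco, \textit{On principal frequencies and inradius in convex sets}, arXiv:1808.09684.

\bibitem{cms} G. Cox, S. MacLachlan and L. Steeves, \textit{Isoperimetric relations between Dirichlet and Neumann eigenvalues}, arXiv:1906.10061.

\bibitem{filonov} N. D. Filonov, \textit{Inequalities between Dirichlet and Neumann eigenvalues in large dimensions}, arXiv:2606.30120.

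\bibitem{fl} R. L. Frank and S. Larson, \textit{Semiclassical inequalities for Dirichlet and Neumann Laplacians on convex domains}, Comm. Pure Appl. Math. \textbf{79} (2026); arXiv:2410.04769.

\bibitem{funano} K. Funano, \textit{A note on domain monotonicity for the Neumann eigenvalues of the Laplacian}, Illinois J. Math. \textbf{67} (2023).

\bibitem{gl} K. Gittins and C. L\'ena, \textit{Upper bounds for Courant-sharp Neumann and Robin eigenvalues}, Bull. Soc. Math. France \textbf{148} (2020); arXiv:1810.09950.

\bibitem{hatcher} L. Hatcher, \textit{Geometric inequalities between Dirichlet and Neumann eigenvalues}, arXiv:2504.18517.

\bibitem{kroger} P. Kr\"oger, \textit{Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space}, J. Funct. Anal. \textbf{106} (1992), 353--357.

\bibitem{lw} H. A. Levine and H. F. Weinberger, \textit{Inequalities between Dirichlet and Neumann eigenvalues}, Arch. Rational Mech. Anal. \textbf{94} (1986), 193--208.

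\bibitem{nevskii} M. V. Nevskii, \textit{On the axial diameters of a convex body}, Math. Notes \textbf{90} (2011), 295--298.

\bibitem{pw} L. E. Payne and H. F. Weinberger, \textit{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.

\bibitem{polya} G. P\'olya, \textit{Remarks on the foregoing paper}, J. Math. Phys. \textbf{31} (1952), 55--57.

\end{thebibliography}

\end{document}
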